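\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A quantum circuit for the Bethe ansatz]
{A quantum circuit of polynomial size for the Bethe ansatz of the periodic $q$-boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an efficient quantum circuit which diagonalizes the periodic $q$-boson system,
an interacting lattice version of the delta Bose gas.
For fixed coupling and bounded density on $L$ sites, the circuit sends every set of quantum numbers
to the corresponding normalized Bethe vector. Its error in operator norm is $\varepsilon$, and its size is
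polynomial in $L$ and $\log(1/\varepsilon)$.
Integral-reflection operators reduce the higher Hamiltonians on the circle to those on the line,
and we implement the latter by letting the gas expand.
As a consequence, the evolution up to time $\tau$ can be simulated at a cost polynomial in $\log\tau$.
\end{abstract}
\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
81P68, 81R12, 82B23}
\medskip

\section{Introduction}

This paper concerns the question whether an interacting chain which is solved by the Bethe ansatz
can be diagonalized by a quantum circuit of polynomial size.
We treat the $q$-boson system \cite{BIK} with $k$ particles on $L$ sites:
\begin{align}\label{eq:H}
H=\sum_{a\in\Z/L\Z}(b_{a+1}^{*}b_{a}+b_{a}^{*}b_{a+1}),\qquad
b|n\rangle=\sqrt{\frac{1-q^{n}}{1-q}}\,|n-1\rangle,
\end{align}
where $0\le q<1$.
It is an integrable discretization of the repulsive delta Bose gas of Lieb and Liniger \cite{LL}.
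Its Bethe vectors are values of Hall--Littlewood polynomials; see van Diejen \cite{vD} and Korff \cite{K}.
Each coordinate of such a vector is a sum of $k!$ plane waves, so the explicit solution does not by itself
give an efficient algorithm.

For chains which reduce to free fermions, Verstraete, Cirac and Latorre \cite{VCL} gave diagonalizing circuits
of polynomial size. In the interacting case even the preparation of one given eigenvector has been a problem.
Van Dyke, Barron, Mayhall, Barnes and Economou \cite{VD+} found a probabilistic algorithm for
Bethe vectors of the XXZ chain with real roots, whose success probability behaves like $1/k!$ \cite{LON}.
The deterministic circuits of \cite{S+, RN} have size exponential in $k$.
Ruiz, Sopena, Pozsgay and L\'opez \cite{R+} obtained polynomial size for the folded XXZ chain,
whose eigenvectors are obtained from those of free fermions by a hard-rod transformation.
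Lutz, Piroli, Styliaris and Cirac \cite{L+} proposed to reach arbitrary eigenvectors adiabatically,
with a parent Hamiltonian made of conserved charges.
They proved efficiency for the XY chain and gave numerical evidence for Richardson--Gaudin models.

A related question, raised by Atia and Aharonov \cite{AA}, asks which Hamiltonians can be
exponentially fast-forwarded, that is, simulated up to time $\tau$ at a cost polynomial in $\log\tau$.
The known examples include commuting, quadratic and permutation-invariant Hamiltonians \cite{AA, GSS}.
To our knowledge, neither question has been answered at positive density for any chain whose two-body
scattering phase is a non-linear function of the momenta.

Our main result answers both questions for \eqref{eq:H}.
For fixed $q$ and bounded $k/L$, the unitary operator which sends quantum numbers to normalized Bethe vectors
has a circuit of size polynomial in $L$ and $\log(1/\varepsilon)$ (Theorem \ref{thm:main}).
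Hence every Bethe vector can be prepared efficiently, and $H$ can be exponentially fast-forwarded
(Corollary \ref{cor:ff}).
The degree of the polynomial is an absolute constant, but it is large.
The proof uses the absence of bound states, and it does not cover the XXZ chain.

As in \cite{L+}, we move the coupling away from a free point and follow the joint eigenvectors of conserved charges.
We use the power sums of the Bethe roots up to degree $L/2$.
These charges act on up to half of the chain, and the main task is to implement them.
For this we take up the idea of Takeyama \cite{T}, which builds on work of van Diejen and Emsiz \cite{DE}.
There the Hamiltonian is obtained from a free sum of shifts by means of integral-reflection operators,
which represent the affine Hecke algebra.
We apply this to sums of long shifts. It shows that the charges on the circle and on the line
have the same local density.
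On the line we let the gas expand for a polynomial time, after which the charges act as free shifts.
That expansion reveals the rapidities is a familiar fact \cite{J+}, and the scattering theory of $q$-bosons
for fixed $k$ is in \cite{DE2}. What we need, and prove, is an estimate polynomial in $k$.

Here is the plan of the paper.
Section \ref{sec:pre} collects facts on Hall--Littlewood polynomials and quantum circuits,
and Section \ref{sec:bethe} introduces the Bethe vectors.
We construct the charges in Section \ref{sec:refl}, implement them in Section \ref{sec:free},
and show in Section \ref{sec:sep} that they separate the Bethe vectors.
Section \ref{sec:main} contains the main theorem, and Section \ref{sec:ff} its application to the time evolution.

\section{Preliminaries}\label{sec:pre}

We fix $\rho>0$ and a rational number $q_{0}\in(0,1)$, and set $\kappa:=(1+q_{0})/(1-q_{0})$.
We always assume
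\begin{align*}
L\ge 2,\qquad 1\le k\le\rho L,\qquad 0\le q\le q_{0},\qquad 0<\varepsilon<1/3.
\end{align*}
Constants, including those in $O(\cdot)$, depend only on $\rho$ and $q_{0}$.
A quantity is called {\it polynomial} if it is $O((L\log(1/\varepsilon))^{c})$ with an absolute constant $c$.

\subsection{Hall--Littlewood polynomials}

Let $v_{1},\ldots,v_{k}$ be the standard basis of $X:=\Z^{k}$, and set
\begin{align*}
X_{+}:=\{\lambda\in X\,|\,\lambda_{1}\ge\cdots\ge\lambda_{k}\},\qquad
\Lambda:=\{\lambda\in X_{+}\,|\,L>\lambda_{1},\ \lambda_{k}\ge0\}.
\end{align*}
These are the configurations of $k$ bosons on the line and on the circle.
Write $n_{a}$ for the number of entries of $\lambda$ equal to $a$, and put
\begin{align*}
|\lambda|:=\sum_{i}\lambda_{i},\qquad [n]:=\frac{1-q^{n}}{1-q},\qquad
[\lambda]!:=\prod_{a\in\Z}\prod_{n=1}^{n_{a}}[n]\ \ge 1.
\end{align*}
For $x\in X$ and $\lambda\in X_{+}$ define
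\begin{align*}
c(z):=\prod_{i<j}\frac{z_{i}-qz_{j}}{z_{i}-z_{j}},\qquad
R_{x}(z):=\sum_{w\in\mathfrak{S}_{k}}w\bigl(c(z)z^{x}\bigr),\qquad
E_{\lambda}:=\frac{R_{\lambda}}{\sqrt{[\lambda]!}}.
\end{align*}
We use the following facts \cite[Chapter III]{Mac}, \cite[\S10]{Mac2}.
The function $E_{\lambda}$ is a symmetric Laurent polynomial in which every exponent lies in $[\lambda_{k},\lambda_{1}]$,
and $E_{0}$ is a positive constant.
The $E_{\lambda}$ form an orthonormal basis of the symmetric square integrable functions on the torus $|z_{j}|=1$
for the measure
\begin{align*}
d\mu:=\frac{1}{k!}\,|c(z)|^{-2}dz,
\end{align*}
where $dz$ is the Haar probability measure.
Denote by $\mathcal{F}$ the unitary map $|\lambda\rangle\mapsto E_{\lambda}$ from $\ell^{2}(X_{+})$ to this space.
For a symmetric function $F$, the definition of $R_{\lambda}$ gives
\begin{align}\label{eq:inverse}
\langle\lambda|\mathcal{F}^{-1}F\rangle=\frac{1}{\sqrt{[\lambda]!}}\int\frac{F(z)}{c(z)}\,z^{-\lambda}\,dz.
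\end{align}

\subsection{Quantum circuits}

A configuration in a finite interval is stored as a list of positions or of occupation numbers.
The two encodings are converted into each other reversibly in polynomial time.
By a {\it circuit} we mean a circuit over a fixed universal gate set which
a classical algorithm writes down in polynomial time.
Our operators may depend on parameters with polynomially many bits.
The circuits are then required to be uniform in them, so the parameters may be held in control registers.

\begin{definition}
An operator $A$ is {\it accessible} if for every $\varepsilon$ there are a circuit $\mathcal{U}$
and a polynomial number $\alpha$ such that $\|A-\alpha\langle0|\mathcal{U}|0\rangle\|\le\varepsilon$,
where $|0\rangle$ is the initial state of the ancillas.
A unitary operator $A$ is {\it implementable} if for every $\varepsilon$ there is a circuit $\mathcal{U}$ such that
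$\|\mathcal{U}(\psi\otimes|0\rangle)-A\psi\otimes|0\rangle\|\le\varepsilon\|\psi\|$ for all $\psi$.
\end{definition}

We quote the basic results on block-encodings from \cite[\S\S3--5]{GSLW}.

\begin{prop}\label{prop:qsvt}
\begin{enumerate}
\item Suppose that a matrix has polynomially many non-zero entries in each row and column,
that they are of polynomial size, and that their places and values are computable in polynomial time.
Then it is accessible.
\item Adjoints, sums of polynomially many and products of boundedly many accessible operators are accessible.
So is the average of a uniform family of implementable unitaries indexed by all bit strings of a polynomial length.
\item If $A$ is accessible and Hermitian and $|\tau|$ is polynomial, then $e^{i\tau A}$ is implementable.
\item If $A$ is accessible and $\|A^{-1}\|$ is polynomial, then $A^{-1}$ is accessible and the polar factor
$A(A^{*}A)^{-1/2}$ is implementable.
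\end{enumerate}
\end{prop}

\section{Bethe vectors}\label{sec:bethe}

The scattering phase is
\begin{align*}
\theta(\xi):=\xi+2\sum_{r\ge1}\frac{q^{r}}{r}\sin r\xi,\qquad
e^{i\theta(\xi)}=\frac{e^{i\xi}-q}{1-qe^{i\xi}}.
\end{align*}
Its derivative is the Poisson kernel, so $0<\theta'\le\kappa$.
The Bethe equations with quantum numbers $m\in X$ are
\begin{align}\label{eq:bethe}
L\xi_{j}+\sum_{l=1}^{k}\theta(\xi_{j}-\xi_{l})=2\pi\Bigl(m_{j}+\frac{k+1}{2}-j\Bigr)\qquad(1\le j\le k).
\end{align}
Define the rotation $\omega:X\to X$ by $\omega x:=(x_{k}+L,x_{1},\ldots,x_{k-1})$.
The next lemma is the convexity argument of Yang and Yang \cite{YY}; compare \cite{vD}.

\begin{lem}\label{lem:roots}
The system \eqref{eq:bethe} has a unique solution $\xi(m)\in\R^{k}$, and it is smooth in $q$.
For $m\in\Lambda$ the following hold.
\begin{enumerate}
\item We have $\xi_{1}>\cdots>\xi_{k}>\xi_{1}-2\pi$ and $\sum_{j}\xi_{j}=2\pi|m|/L$.
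\item Any $k$ consecutive points of $\mathcal{R}(m):=\{\xi_{1},\ldots,\xi_{k}\}+2\pi\Z$, in decreasing order, form
$\xi(\omega^{j}m)$ for some $j\in\Z$. The set $\mathcal{R}(m)$ determines $m$.
\item For $q=q_{0}$, one can compute $\xi(m)$ to $b$ binary digits in time polynomial in $L$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi(\xi)$ be the vector of differences of the two sides of \eqref{eq:bethe}.
Its Jacobian is symmetric, with quadratic form $L|u|^{2}+\sum_{j<l}\theta'(\xi_{j}-\xi_{l})(u_{j}-u_{l})^{2}$.
The eigenvalues lie in $[L,L+k\kappa]$.
Thus $\xi\mapsto\xi-\Phi(\xi)/(L+k\kappa)$ is a contraction with ratio at most $\rho\kappa/(1+\rho\kappa)$.
This gives existence, uniqueness and (3). Smoothness follows from the implicit function theorem.

The counting function
\begin{align}\label{eq:counting}
\Theta_{m}(\xi):=L\xi+\sum_{l}\theta(\xi-\xi_{l})
\end{align}
is increasing and gains $2\pi(L+k)$ over a period.
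The right hand sides of \eqref{eq:bethe} decrease strictly and differ by less than $2\pi(L+k)$.
This gives the inequalities in (1), and the sum of the equations gives the equality.
Since $\theta(\xi+2\pi)=\theta(\xi)+2\pi$, substitution shows that
$\xi(\omega m)=(\xi_{k}+2\pi,\xi_{1},\ldots,\xi_{k-1})$ for all $m\in X$.
An orbit of $\omega$ meets $\Lambda$ at most once, and (2) follows.
\end{proof}

For $m\in\Lambda$ put $z(m):=(e^{i\xi_{1}},\ldots,e^{i\xi_{k}})$.

\begin{definition}
The {\it Bethe vector} $\Psi_{m}=\Psi_{m}(q)\in\ell^{2}(\Lambda)$ is the unit vector which is a positive multiple of
$\sum_{\lambda\in\Lambda}\overline{E_{\lambda}(z(m))}\,|\lambda\rangle$.
The {\it Bethe transform} is the linear map $B(q):|m\rangle\mapsto\Psi_{m}(q)$.
\end{definition}

The sum does not vanish because $E_{0}>0$.

\section{Integral-reflection operators}\label{sec:refl}

Let $s_{i}$ exchange $x_{i}$ and $x_{i+1}$.
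With $\alpha=0$ and $\beta=q$, the integral-reflection operator $Q_{i}$ of \cite{T} acts on functions on $X$,
at points with $x_{i}\ge x_{i+1}$, by
\begin{align*}
(Q_{i}f)(x)=f(s_{i}x)+(1-q)\sum_{j=1}^{x_{i}-x_{i+1}}f\bigl(s_{i}x+j(v_{i}-v_{i+1})\bigr).
\end{align*}
Together with the rotation these operators represent the affine Hecke algebra,
and Bethe wave functions are its invariant vectors.
The equation $Q_{i}f=f$ gives, for adjacent entries $a<b$,
\begin{align}\label{eq:straight}
f(\ldots,a,b,\ldots)=q\,f(\ldots,b,a,\ldots)-(1-q)\sum_{j=1}^{b-a-1}f(\ldots,a+j,b-j,\ldots).
\end{align}
We recall the invariance in the form which we need.

\begin{lem}[cf.\ {\cite[\S6]{T}}]\label{lem:inv}
The function $f(x)=R_{x}(z)$ satisfies \eqref{eq:straight} and
\begin{align}\label{eq:shift}
\sum_{i=1}^{k}f(x+rv_{i})=p_{r}(z)f(x),\qquad p_{r}(z):=\sum_{j=1}^{k}z_{j}^{r}\quad(r\in\Z).
\end{align}
If $z=z(m)$, then also $f(\omega x)=f(x)$.
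\end{lem}

\begin{proof}
Each plane wave satisfies \eqref{eq:shift}.
The difference of the two sides of \eqref{eq:straight} is the symmetrization of $c(z)(z_{i+1}-qz_{i})h(z)$,
where $h$ is symmetric in $z_{i},z_{i+1}$.
This product is antisymmetric in $z_{i},z_{i+1}$, so its symmetrization is zero.
Exponentiating \eqref{eq:bethe} we get $z_{j}^{L}\prod_{l\ne j}(z_{j}-qz_{l})=\prod_{l\ne j}(qz_{j}-z_{l})$.
Hence $z_{k}^{L}c(z_{k},z_{1},\ldots,z_{k-1})=c(z)$ for every ordering of the roots, which gives the last claim.
\end{proof}

The charges on the line are $P_{r}:=\mathcal{F}^{-1}p_{r}\mathcal{F}$.
They commute with each other and with translations, and they satisfy $P_{r}^{*}=P_{-r}$ and $\|P_{r}\|\le k$.
For a finite interval $J\subset\Z$ let $\Pi_{J}$ be the projection onto the configurations contained in $J$.
Let $P_{r}^{J}$ be the direct sum of the operators $\Pi_{J}P_{r}\Pi_{J}$ over the particle numbers $0,1,\ldots,k$,
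the first summand being zero.
If $J$ has at most $L$ sites, we let $P_{r}^{J}$ act on $\ell^{2}(\Lambda)$ through the occupation numbers
of the sites $J$ modulo $L$.

\begin{definition}
For $1\le|r|<L$, the {\it charge} $C_{r}$ on $\ell^{2}(\Lambda)$ is
\begin{align}\label{eq:C}
C_{r}:=\sum_{a=0}^{L-1}\bigl(P_{r}^{[a,a+|r|]}-P_{r}^{[a+1,a+|r|]}\bigr).
\end{align}
We denote by $S$ the unitary operator which moves every particle on the circle one site to the right.
\end{definition}

\begin{prop}\label{prop:charges}
We have $C_{r}^{*}=C_{-r}$, $H=C_{1}+C_{-1}$, and
\begin{align*}
C_{r}\Psi_{m}=p_{r}(z(m))\Psi_{m},\qquad S\Psi_{m}=e^{2\pi i|m|/L}\Psi_{m}.
\end{align*}
The operator $H_{\infty}:=P_{1}+P_{-1}$ is given by \eqref{eq:H} with $a$ running over $\Z$.
For $r>0$, $P_{-r}$ maps configurations in $[a,b]$ to combinations of configurations in $[a-r,b]$.
\end{prop}

\begin{proof}
Let $r>0$. Apply \eqref{eq:straight} repeatedly, always at the first ascent.
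Each new term has a smaller value of $\sum x_{i}^{2}$, or the same value and fewer pairs $i<j$ with $x_{i}<x_{j}$.
So the process ends with decreasing sequences.
The entries never leave an interval which contains the initial ones.
For a configuration $\nu$ in $[0,r]$, with any number of particles, we obtain in this way an expansion
\begin{align*}
\frac{1}{\sqrt{[\nu]!}}\sum_{i:\,\nu_{i}=0}R_{\nu+rv_{i}}=\sum_{\nu'}\langle\nu'|h_{0}|\nu\rangle E_{\nu'}.
\end{align*}
It defines an operator $h_{0}$ on the sites $[0,r]$, which preserves the number of particles and
kills the configurations with $n_{0}=0$. Let $h_{a}$ be its translate to $[a,a+r]$.

The same computation is valid when $\nu$ is a block of consecutive entries of a longer sequence,
because \eqref{eq:straight} involves only two entries and $[\lambda]!$ is a product over the sites.
Grouping the terms of \eqref{eq:shift} by the value $\lambda_{i}=a$, we get $P_{r}=\sum_{a\in\Z}h_{a}$.
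Compress this identity to $[0,r]$. The terms with $a<0$ or $a>r$ vanish,
and those with $1\le a\le r$ add up to $P_{r}^{[1,r]}$. Therefore
\begin{align}\label{eq:density}
h_{0}=P_{r}^{[0,r]}-P_{r}^{[1,r]}.
\end{align}

Now let $z=z(m)$, $\lambda\in\Lambda$ and $0\le a<L$.
A power of $\omega$ carries $\lambda$ to the decreasing sequence $x$ with entries in $[a,a+L)$ which
describes the same configuration on the circle.
By Lemma \ref{lem:inv},
\begin{align*}
\sum_{i:\,\lambda_{i}=a}R_{\lambda+rv_{i}}(z)=\sum_{i:\,x_{i}=a}R_{x+rv_{i}}(z).
\end{align*}
Straighten the block of entries in $[a,a+r]$.
Since $r<L$, the resulting sequences are decreasing with entries in $[a,a+L)$, and we rotate them back into $\Lambda$.
Summing over $a$ and using \eqref{eq:shift} and \eqref{eq:density}, we find
\begin{align}\label{eq:left}
p_{r}(z)E_{\lambda}(z)=\sum_{\lambda'\in\Lambda}\langle\lambda'|C_{r}|\lambda\rangle E_{\lambda'}(z).
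\end{align}

The mirror image of this argument writes $P_{-r}$ as a sum of operators on the intervals $[a-r,a]$, each of which kills
the configurations with $n_{a}=0$. This proves the last assertion.
The density is now $P_{-r}^{[0,r]}-P_{-r}^{[0,r-1]}$, whose sum over the circle is again \eqref{eq:C}.
So \eqref{eq:left} holds for $-r$ as well.
It says that $C_{-r}^{*}\Psi_{m}=\overline{p_{-r}(z)}\Psi_{m}=p_{r}(z)\Psi_{m}$, and $C_{-r}^{*}=C_{r}$ by \eqref{eq:C}.
The formula for $S$ follows in the same way from $R_{x+v_{1}+\cdots+v_{k}}=z_{1}\cdots z_{k}R_{x}$.
Finally let $r=1$. Then \eqref{eq:straight} gives $\sum_{i:\nu_{i}=0}R_{\nu+v_{i}}=[n_{0}]R_{\nu'}$,
where $\nu'$ is obtained by moving one particle from $0$ to $1$. Hence $h_{0}=b_{1}^{*}b_{0}$.
\end{proof}

\section{Free expansion}\label{sec:free}

For $r$ of order $L$, the straightening above gives no polynomial bound on the number of entries in a column of $C_{r}$.
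Nevertheless the following holds.

\begin{prop}\label{prop:access}
For $1\le r\le L/2$ the operator $C_{r}$ is accessible, uniformly in $r$ and in rational $q$.
Moreover $\|\partial C_{r}/\partial q\|=O(L^{23})$.
\end{prop}

The proof rests on a dispersive estimate.
Set $\Pi:=\Pi_{[0,L]}$, and let $\chi$ be the projection in $\ell^{2}(X_{+})$ onto the configurations with
$\lambda_{i}-\lambda_{i+1}>L$ for all $i$.

\begin{lem}\label{lem:disp}
There is a constant $T_{0}$ such that $\|(1-\chi)e^{-iTH_{\infty}}\Pi\|\le1/2$
for all $k\le\rho L$, $q\le q_{0}$ and $T\ge T_{0}L^{20}$.
\end{lem}

\begin{proof}
Let $\psi=\Pi\psi$ be a unit vector and $F:=\mathcal{F}\psi$.
It is a polynomial of degree at most $L$ in each variable $z_{j}=e^{i\xi_{j}}$.
The evolution multiplies $F$ by $e_{T}:=\exp(-2iT\sum_{j}\cos\xi_{j})$.

First we show that the velocities $2\sin\xi_{j}$ are rarely close under the probability measure $|F|^{2}d\mu$.
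Fix $z_{2},\ldots,z_{k}$. As a function of $z=z_{1}$ the density is proportional to $|f(z)|^{2}$, where
\begin{align*}
f(z)=\frac{p(z)}{\prod_{j\ge2}(1-q\bar{z}_{j}z)},\qquad \deg p<L+k.
\end{align*}
Let $a_{1},\ldots,a_{L+k}$ consist of $qz_{2},\ldots,qz_{k}$ and $L+1$ zeros.
The space of all such $f$ has the Takenaka--Malmquist basis
\begin{align*}
f_{l}(z)=\frac{\sqrt{1-|a_{l}|^{2}}}{1-\bar{a}_{l}z}\prod_{j<l}\frac{z-a_{j}}{1-\bar{a}_{j}z},
\end{align*}
which is orthonormal on the unit circle by Cauchy's formula.
There $|f_{l}|^{2}\le\kappa$, so $|f(z)|^{2}\le\kappa(L+k)\|f\|^{2}$.
Thus the conditional density of $\xi_{1}$ is $O(L)$.
Any set $\{\xi\in[0,2\pi]\,|\,|\sin\xi-s|\le2\delta\}$ has length $O(\sqrt{\delta})$.
Hence the probability that $|\sin\xi_{i}-\sin\xi_{j}|\le2\delta$ for some $i<j$ is $O(L^{3}\sqrt{\delta})$.
We take for $\delta$ a small constant multiple of $L^{-6}$, so that this probability is at most $1/16$.

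Let $n$ be a positive integer, to be chosen below.
Take a smooth even function $\eta:\R\to[0,1]$ which vanishes on $[-\delta,\delta]$, equals $1$ outside $[-2\delta,2\delta]$,
and satisfies $|\eta^{(l)}|\le O(n/\delta)^{l}$ for $l\le n$.
It is obtained by convolving an indicator function with $n$ bump functions of width $\delta/n$.
The function $g:=\prod_{i<j}\eta(\sin\xi_{i}-\sin\xi_{j})$ is symmetric, and
\begin{align}\label{eq:bad}
\|(1-g)F\|_{L^{2}(\mu)}\le1/4.
\end{align}

Next we estimate the coefficients \eqref{eq:inverse} of $gFe_{T}$.
Fix $i<k$ and $0\le d\le L$, and consider the $\lambda$ with $\lambda_{i}-\lambda_{i+1}=d$. Put
\begin{align*}
u:=gF/c,\qquad \partial:=\partial_{\xi_{i}}-\partial_{\xi_{i+1}},\qquad
\Omega:=2T(\sin\xi_{i}-\sin\xi_{i+1})-d.
\end{align*}
Then $\Omega$ is the derivative along $\partial$ of the phase of $e_{T}z^{-\lambda}$.
If $T\delta\ge L$, we have $|\Omega|\ge T\delta$ on the support of $g$.
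Integrating by parts $n$ times replaces $u$ by $\mathcal{D}^{n}u$, up to a factor of modulus one,
where $\mathcal{D}u:=\partial(u/\Omega)$.
The operator $\mathcal{D}$ depends on $\lambda$ only through $d$. So Parseval's identity gives
\begin{align}\label{eq:parseval}
\sum_{\lambda:\,\lambda_{i}-\lambda_{i+1}=d}|\langle\lambda|\mathcal{F}^{-1}(gFe_{T})\rangle|^{2}\le\sup|\mathcal{D}^{n}u|^{2}.
\end{align}

Choose a constant $\sigma>0$ with $q_{0}e^{2\sigma}<1$. We have
\begin{align*}
\frac{R_{\lambda}(z)}{c(z)}=\frac{\sum_{w}\mathop{\rm sgn}(w)\,w\bigl(z^{\lambda}\prod_{j<l}(z_{j}-qz_{l})\bigr)}{\prod_{j<l}(z_{j}-qz_{l})},
\end{align*}
and $F$ is a combination of at most $(L+1)^{k}$ functions $R_{\lambda}$ with coefficients of modulus at most one.
Therefore $F/c$ is holomorphic for $|\mathop{\rm Im}\xi_{j}|\le\sigma$ and bounded there by a number $A=e^{O(L^{2})}$.
For $l\le n$ we obtain, on the support of $g$,
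\begin{align*}
|\partial^{l}(F/c)|\le A\,O(n)^{l},\qquad
|\partial^{l}\Omega^{-1}|\le\frac{2}{T\delta}\,O(n/\delta)^{l},\qquad
|\partial^{l}g|\le O(k^{2}n^{2}/\delta)^{l}.
\end{align*}
The first two bounds are Cauchy's inequalities; for the second, note that $|\Omega|\ge T\delta/2$
in a complex neighborhood whose radius is a constant multiple of $\delta$.
The third follows from the Leibniz rule and Fa\`a di Bruno's formula, which has at most $l^{l}$ terms.

Now $\mathcal{D}^{n}u$ is a sum of at most $(n+1)^{n}$ products of derivatives of $u$ and of $n$ copies of $\Omega^{-1}$,
each of total order $n$. Hence
\begin{align*}
\sup|\mathcal{D}^{n}u|\le A\cdot O\Bigl(\frac{k^{2}n^{3}}{T\delta^{2}}\Bigr)^{n}.
\end{align*}
Choose $n=O(L^{2})$ with $k(L+1)A^{2}4^{-n}\le1/16$.
Then $k^{2}n^{3}\delta^{-2}=O(L^{20})$, so the last bound is at most $A2^{-n}$ if $T_{0}$ is large.
Summing \eqref{eq:parseval} over $i$ and $d$, we get $\|(1-\chi)\mathcal{F}^{-1}(gFe_{T})\|\le1/4$.
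Together with \eqref{eq:bad} this proves the lemma.
\end{proof}

We turn to the proof of Proposition \ref{prop:access}.
By \eqref{eq:C} and translation invariance, it is enough to treat $\Pi_{J}P_{r}\Pi_{J}$
for $J\subset[r,2r]$ and for each particle number, which we again call $k$.
Let $T:=\lceil T_{0}\rceil L^{20}$ and $W:=e^{-iTH_{\infty}}$.
By Lemma \ref{lem:disp}, the operator $Z:=\Pi W^{*}\chi W\Pi$ satisfies $3/4\le Z\le1$ on the range of $\Pi$.
Since $2r\le L$, the last assertion of Proposition \ref{prop:charges} gives $\Pi_{J}P_{r}=\Pi_{J}P_{r}\Pi$.
As $P_{r}$ commutes with $W$, we have $\Pi_{J}P_{r}Z=\Pi_{J}W^{*}P_{r}\chi W\Pi$.
Thus we reach the exact formula
\begin{align}\label{eq:flight}
\Pi_{J}P_{r}\Pi_{J}=\Pi_{J}\,W^{*}(P_{r}\chi)W\,\Pi\,Z^{-1}\,\Pi_{J}.
\end{align}
If all gaps of $\lambda$ exceed $L$, then each $\lambda+rv_{i}$ is strictly decreasing, and \eqref{eq:shift} reads
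\begin{align*}
P_{r}|\lambda\rangle=\sum_{i=1}^{k}|\lambda+rv_{i}\rangle.
\end{align*}
So $P_{r}\chi$ does not depend on $q$. Its entries are $0$ or $1$, with at most $k$ non-zero ones in each row and column.

Let us compress $H_{\infty}$, $\chi$ and $P_{r}\chi$ to the configurations in $[-D,L+D]$.
This does not change $H_{\infty}^{l}\Pi$ for $l\le D$, so it changes $W\Pi$ by at most $2\sum_{l>D}(2kT)^{l}/l!$.
A polynomial $D$ therefore gives the required precision in \eqref{eq:flight}.
The compression of $H_{\infty}$ has at most $2k$ non-zero entries in each row, of the form $\sqrt{[n][n']}$.
Hence every factor of \eqref{eq:flight} is accessible by Proposition \ref{prop:qsvt}, and so is $C_{r}$.

The entries $\sqrt{[n][n']}$ have bounded derivatives on $[0,q_{0}]$.
So $\|\partial_{q}H_{\infty}\|=O(k)$, and Duhamel's formula gives $\|\partial_{q}W\|=O(kT)$.
The derivative of \eqref{eq:flight} is then $O(k^{2}T)$, and that of $C_{r}$ is $O(Lk^{2}T)$.
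Proposition \ref{prop:access} is proved.

\section{Separation of eigenvalues}\label{sec:sep}

There are exponentially many Bethe vectors, and $k$ may be much larger than the number of charges at our disposal.
Still the joint eigenvalues stay polynomially far apart.

\begin{prop}\label{prop:sep}
There is a constant $L_{0}$ with the following property.
If $L\ge L_{0}$, and if $m\ne m'$ in $\Lambda$ satisfy $|m|\equiv|m'|$ modulo $L$, then
\begin{align*}
\max_{1\le r\le L/2}|p_{r}(z(m))-p_{r}(z(m'))|\ge L^{-5}.
\end{align*}
\end{prop}

The proof combines the Sturm--Hurwitz argument on sign changes with a soft form of the principle that
a power series with coefficients $0,\pm1$ cannot be small near an arc \cite{BE}.

\begin{proof}
Suppose that there are counterexamples $(L,k,q,m,m')$ with $L\to\infty$.
We pass to subsequences freely.

We begin by placing both sets of roots on one grid.
The counting function \eqref{eq:counting} equals
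\begin{align*}
\Theta_{m}(\xi)=(L+k)\xi-\frac{2\pi|m|}{L}+2\sum_{r\ge1}\frac{q^{r}}{r}\mathop{\rm Im}\bigl(e^{ir\xi}\,\overline{p_{r}(z(m))}\bigr).
\end{align*}
The terms with $r>L/2$ contribute $O(kq_{0}^{L/2})$.
Hence $\Theta_{m}-\Theta_{m'}$ is a constant in $2\pi\Z$ up to $O(L^{-5})$. Set
\begin{align*}
V(m):=\{\xi\in\R\,|\,\Theta_{m}(\xi)\in\pi(k+1)+2\pi\Z\}\supset\mathcal{R}(m).
\end{align*}
The derivative of $\Theta_{m}$ lies in $[L,L+k\kappa]$.
So $V(m)$ has $L+k$ points in a period, at mutual distances at least $\ell/L$, where $\ell:=2\pi/(1+\rho\kappa)$.
Moreover there is an increasing bijection $V(m')\to V(m)$ which commutes with translation by $2\pi$
and moves each point by $O(L^{-6})$.
Let $\mathcal{R}'\subset V(m)$ be the image of $\mathcal{R}(m')$.

We claim that $\mathcal{R}'\ne\mathcal{R}(m)$.
Otherwise, by Lemma \ref{lem:roots} (2), the entries of $\xi(m)-\xi(\omega^{j}m')$ are $O(L^{-6})$ for some $j$.
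By \eqref{eq:bethe} the entries of the integer vector $m-\omega^{j}m'$ are $O(L^{-5})$.
Then $m=\omega^{j}m'$, which forces $m=m'$.

Thus the periodic measure
\begin{align*}
\nu:=\sum_{\xi\in\mathcal{R}(m)}\delta_{\xi}-\sum_{\xi\in\mathcal{R}'}\delta_{\xi}
\end{align*}
is not zero. Its positive atoms lie in $V(m)\setminus\mathcal{R}'$.
So a period contains at most $L$ positive atoms, and equally many negative ones.
For $|r|\le L/2$ its Fourier coefficients are $O(L^{-5}+kL\cdot L^{-6})=O(L^{-4})$.
By Lemma \ref{lem:roots} (1), the integral of $\xi\,d\nu$ over a period lies in $2\pi\Z+O(L^{-5})$.
Let $N$ be a periodic integer-valued step function with $N'=\nu$.
Integration by parts shows that its mean lies in $\Z+O(L^{-5})$.
After adding an integer to $N$, all its Fourier coefficients with $|r|\le L/2$ are $O(L^{-4})$.

Next we find a long interval without atoms.
The function $N$ has at most $2L$ jumps in a period, all of size one,
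and passing from positive to negative values or back takes two jumps.
So $N$ changes sign $2d\le L$ times in a period.
A product of $2d$ factors $\sin((\xi-a)/2)$ gives a real trigonometric polynomial $Y$ of degree $d\le L/2$ with $YN\ge0$.
Normalize it so that $\max|Y|=|Y(\xi_{*})|=1$. Then
\begin{align}\label{eq:small}
\int_{0}^{2\pi}|YN|\,d\xi=\int_{0}^{2\pi}YN\,d\xi=O(L^{-3}).
\end{align}
The entire functions $u\mapsto Y(\xi_{*}+u/L)$ are bounded by $e^{|\mathop{\rm Im}u|/2}$.
We may assume that they converge locally uniformly, and the limit has modulus one at $u=0$.
Each atom of $\nu$ is an endpoint of an interval of length $\ell/L$ on which $|N|\ge1$.
If there were atoms within $O(1/L)$ of $\xi_{*}$, then by \eqref{eq:small} the limit would vanish on an interval,
which is impossible. Hence $L\cdot\mathop{\rm dist}(\xi_{*},\mathop{\rm supp}\nu)\to\infty$.

Let $a$ be the first atom to the right of $\xi_{*}$, and let $\nu_{L}$ be the image of $\nu$ under $\xi\mapsto L(\xi-a)$.
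Its atoms have mass $\pm1$ and mutual distances at least $\ell$.
So we may assume that $\nu_{L}$ converges, as a tempered distribution, to a measure $\nu_{\infty}$ of the same kind.
The limit is supported in $[0,\infty)$ and has an atom at $0$.
Let $\varphi$ be a Schwartz function whose Fourier transform is supported in $(-1/2,1/2)$.
Poisson summation gives $\int\varphi\,d\nu_{L}=O(L^{-4})$, with a constant depending on $\varphi$.
Thus the function $G(w):=\int e^{iwu}d\nu_{\infty}(u)$, holomorphic for $\mathop{\rm Im}w>0$,
has distributional boundary value zero on $(-1/2,1/2)$.
It follows that $G=0$. But $G(iy)\to\pm1$ as $y\to\infty$, a contradiction.
\end{proof}

\section{Bethe transform}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\rho>0$, and let $q_{0}\in(0,1)$ be rational.
For $L$ larger than a constant and $1\le k\le\rho L$, the Bethe transform $B(q_{0})$ is unitary and implementable.
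That is, a circuit with $O((L\log(1/\varepsilon))^{c})$ gates, where $c$ is an absolute constant, performs
\begin{align*}
\sum_{m\in\Lambda}\psi_{m}|m\rangle\otimes|0\rangle\ \longmapsto\ \sum_{m\in\Lambda}\psi_{m}\Psi_{m}(q_{0})\otimes|0\rangle
\end{align*}
with error at most $\varepsilon$ for every unit vector $(\psi_{m})$.
A classical algorithm constructs the circuit in polynomial time.
\end{thm}

Let $A_{1}(q),\ldots,A_{d}(q)$, with $d\le L+2$, be the real and imaginary parts of the operators
$S$ and $C_{r}/k$ $(1\le r\le L/2)$.
They are Hermitian, and $A_{j}(q)\Psi_{m}(q)=a_{j}(m,q)\Psi_{m}(q)$ with $|a_{j}|\le1$ by Proposition \ref{prop:charges}.
For large $L$, Proposition \ref{prop:sep} gives
\begin{align}\label{eq:gap}
\max_{j}|a_{j}(m,q)-a_{j}(m',q)|\ge\gamma:=L^{-7}\qquad(m\ne m').
\end{align}
Here $S$ takes care of the case $|m|\not\equiv|m'|$.
In particular the $\Psi_{m}(q)$ are orthonormal, and $B(q)$ is unitary for all $q\le q_{0}$.
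By Proposition \ref{prop:access} there is an integer $K=O(L^{23})$ with $\|\partial_{q}A_{j}\|\le K$.
Since $\partial_{q}a_{j}=\langle\Psi_{m}|\partial_{q}A_{j}|\Psi_{m}\rangle$, we also have $|\partial_{q}a_{j}|\le K$.

Two lemmas are needed for the theorem. The first provides the starting point.

\begin{lem}\label{lem:zero}
The operator $B(0)$ is implementable.
\end{lem}

\begin{proof}
Put $M:=L+k$. At $q=0$ we have $E_{\lambda}(z)=\det(z_{j}^{y_{i}})/\prod_{i<j}(z_{i}-z_{j})$ with $y_{i}:=\lambda_{i}+k-i$.
The map $\lambda\mapsto\{y_{i}\}$ identifies $\Lambda$ with the $k$-element subsets of $\{0,\ldots,M-2\}$.
Write $|m|=s+wL$ with $0\le s<L$ and $0\le w<k$. The solution of \eqref{eq:bethe} is
\begin{align*}
z_{j}=e^{i(\phi_{s}+2\pi t_{j}/M)},\qquad
\phi_{s}:=\frac{2\pi s/L-\pi(k-1)}{M},
\end{align*}
where $t_{j}:=m_{j}+k-j+w$ modulo $M$.
The map $m\mapsto(s,\{t_{j}\})$ is injective by Lemma \ref{lem:roots} (2), and it is inverted in polynomial time by trying all $w$.
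So a circuit can replace $|m\rangle$ by $|s\rangle|\{t_{j}\}\rangle$, with the subset stored in $M$ qubits.

Controlled by $s$, apply the exterior power of the unitary $M\times M$ matrix
$(M^{-1/2}e^{-iy(\phi_{s}+2\pi t/M)})_{y,t}$.
This is a fermionic Fourier transform as in \cite{VCL}:
the matrix is a product of $O(M^{2})$ unitaries on adjacent coordinates, and each of them gives a two-qubit gate.
The result is the Slater determinant $\pm M^{-k/2}\sum_{\{y_{i}\}}\overline{\det(z_{j}^{y_{i}})}\,|\{y_{i}\}\rangle$.
All entries of the matrix have the same modulus, so the site $M-1$ is occupied with probability $k/M$.
Hence the component in which it is empty equals $\sqrt{L/M}\,\Psi_{m}(0)$ times a phase.
This phase is computable from $m$, and we cancel it at the start.
Finally we erase $s$ by phase estimation of $S$ over $\Z/L\Z$, using $S\Psi_{m}=e^{2\pi is/L}\Psi_{m}$.
This shows that $B(0)$ is accessible with $\alpha=\sqrt{M/L}$.
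It is its own polar factor, so Proposition \ref{prop:qsvt} (4) applies.
\end{proof}

The second lemma moves all Bethe vectors at once, without reading their quantum numbers.
It is a coherent version of phase randomization \cite{BKS}.
Let $n\ge\gamma^{-2}$ be an integer, and let $\tau_{1},\ldots,\tau_{d}$ be independent sums of $2n$ random signs. Set
\begin{align*}
\mathcal{M}(q',q):=\mathbb{E}\Bigl[\,\prod_{j=1}^{d}e^{i\tau_{j}A_{j}(q')/2}\prod_{j=1}^{d}e^{-i\tau_{j}A_{j}(q)/2}\Bigr].
\end{align*}

\begin{lem}\label{lem:step}
Suppose that $K|q'-q|\le\zeta:=1/(8\sqrt{dn})$.
Then there is a diagonal matrix $D$ with entries in $[1/2,1]$ such that
\begin{align*}
\|\mathcal{M}(q',q)-B(q')DB(q)^{*}\|\le2^{L+k}e^{-n\gamma^{2}/16}.
\end{align*}
\end{lem}

\begin{proof}
Put $U_{m'm}:=\langle\Psi_{m'}(q')|\Psi_{m}(q)\rangle$. The entries of $B(q')^{*}\mathcal{M}(q',q)B(q)$ are
\begin{align}\label{eq:entries}
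U_{m'm}\prod_{j=1}^{d}\cos^{2n}\frac{a_{j}(m',q')-a_{j}(m,q)}{2}.
\end{align}
Note that $\zeta\le\gamma/(8\sqrt{d})$.
If $m'\ne m$, then by \eqref{eq:gap} one of the differences has modulus in $[7\gamma/8,2]$,
and the product is at most $e^{-n\gamma^{2}/16}$.
The matrix $U$ is unitary of size $\#\Lambda\le2^{L+k}$.
So the Hilbert--Schmidt norm of the off-diagonal part satisfies the stated bound.

It remains to bound the diagonal entries. For $m'=m$ the product in \eqref{eq:entries} is at least $1-dn\zeta^{2}/4=255/256$.
We have $\|(A_{j}(q')-a_{j}(m,q))\Psi_{m}(q)\|\le\zeta$. Squaring and summing over $j$, we get
\begin{align*}
(7\gamma/8)^{2}\sum_{m'\ne m}|U_{m'm}|^{2}\le d\zeta^{2}\le\gamma^{2}/64.
\end{align*}
Hence $|U_{mm}|^{2}\ge48/49$.
To fix the phase, consider the involution $\lambda^{*}:=(L-1-\lambda_{k},\ldots,L-1-\lambda_{1})$ of $\Lambda$.
On the torus, the definition of $R_{\lambda}$ gives $E_{\lambda^{*}}(z)=(z_{1}\cdots z_{k})^{L-1}\overline{E_{\lambda}(z)}$.
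At $z=z(m)$ the product $z_{1}\cdots z_{k}$ does not depend on $q$. It follows that $U_{mm}$ is real.
It is continuous in $q'$, does not vanish in the given range, and equals $1$ at $q'=q$. So it is positive,
and the diagonal entries lie in $[1/2,1]$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}.
Divide $[0,q_{0}]$ into $I:=\lceil8K\sqrt{dn}\,\rceil$ equal intervals $[q,q']$.
Take for $n$ a large constant multiple of $\gamma^{-2}(L+\log(1/\varepsilon))$, rounded up.
Then $n$ and $I$ are polynomial, and $I\,2^{L+k}e^{-n\gamma^{2}/16}$ is as small a multiple of $\varepsilon$ as we wish.

By Propositions \ref{prop:access} and \ref{prop:qsvt} (2), (3), each $\mathcal{M}(q',q)$ is accessible.
By Lemma \ref{lem:step} its singular values are at least $1/4$, so its polar factor is implementable.
We implement it with error $\varepsilon/(3I)$.
The polar factor of $B(q')DB(q)^{*}$ is $B(q')B(q)^{*}$,
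and the polar factor is a Lipschitz function of matrices with singular values in $[1/4,1]$.
Hence the product of our $I$ circuits implements $B(q_{0})B(0)^{*}$ with error at most $2\varepsilon/3$.
Composing it with the circuit of Lemma \ref{lem:zero}, taken with error $\varepsilon/3$, we obtain the theorem.

\section{Time evolution}\label{sec:ff}

Applied to a basis vector $|m\rangle$, the circuit of Theorem \ref{thm:main} prepares $\Psi_{m}$.
Run backwards, it measures the quantum numbers of an arbitrary state.
Using both directions we obtain exponential fast-forwarding.

\begin{cor}\label{cor:ff}
Let $q=q_{0}$, and let $k$ and $L$ be as in Theorem \ref{thm:main}.
For $\tau\in\R$, a circuit of size polynomial in $L$, $\log(1/\varepsilon)$ and $\log(2+|\tau|)$
approximates $e^{-i\tau H}$ on $\ell^{2}(\Lambda)$ with error at most $\varepsilon$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:charges}, $B(q_{0})^{*}HB(q_{0})$ is diagonal with entries
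$\mathcal{E}(m)=2\sum_{j}\cos\xi_{j}(m)$.
Apply $B(q_{0})^{*}$, and compute $\tau\mathcal{E}(m)$ reversibly within $\varepsilon/4$.
This requires $O(\log(L(2+|\tau|)/\varepsilon))$ digits of $\xi(m)$, which Lemma \ref{lem:roots} (3) provides.
Multiply by the phase $e^{-i\tau\mathcal{E}(m)}$, undo the computation, and apply $B(q_{0})$.
\end{proof}

\end{document}
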